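\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\Res}{Res}

\title[Failure of classical freeness]{Failure of classical freeness for affine vertex algebras of $\mathfrak{sl}_n$ at boundary admissible levels}
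\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $L_{-n+n/u}(\mathfrak{sl}_n)$ is not classically free for any
coprime integers $n\geq4$ and $u\geq3$. Combined with a theorem of Arakawa and
Dai, this shows that for $u\geq3$ and $n\neq3$ classical freeness holds exactly
when $n=2$.
\end{abstract}
\maketitle

\section{Introduction}

A vertex algebra $V$ has two standard commutative approximations. One is Zhu's
Poisson algebra $R_V=V/C_2(V)$. The other is the differential algebra $\gr^FV$
attached to Li's filtration \cite{Li}. They are linked by a surjection
\[
 \pi_V:J_\infty R_V\twoheadrightarrow\gr^FV
\]
from the arc algebra of $R_V$ \cite{Ar}, and $V$ is \emph{classically free}
when $\pi_V$ is injective. The property arose in the work of van Ekeren and
Heluani on chiral homology of elliptic curves \cite{EH}.

We study it for the boundary admissible affine vertex algebras of type $A$,
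\[
 V_{n,u}=L_{-n+n/u}(\mathfrak{sl}_n),\qquad n,u\geq2,\quad \gcd(n,u)=1.
\]
Arakawa and Dai \cite{AD1} proved that every $V_{2,u}$ is classically free, as
Andrews, van Ekeren and Heluani had conjectured \cite{AEH}. In physics,
$V_{n,u}$ is the chiral algebra of an Argyres--Douglas theory, and in that
setting Kang, Lawrie and Song \cite{KLS} conjectured both a presentation of its
$C_2$-algebra and its classical freeness for all $n$. The presentation was
established by Arakawa and Yan \cite{AY}. Classical freeness was then disproved
at the denominator $u=4$ by Arakawa and Dai \cite{AD2}. Their proof rests on a
machine computation in conformal weight $45/2$ of the subregular reduction of
$V_{3,4}$, which they transfer to all odd $n\geq3$.

Here we treat all denominators $u\geq3$ in every rank at least three.

\begin{theorem}\label{thm:main}
Let $n\geq4$ and $u\geq3$ be coprime, or let $(n,u)=(3,4)$. Then
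$L_{-n+n/u}(\mathfrak{sl}_n)$ is not classically free.
\end{theorem}

Together with \cite{AD1}, this gives a classification.

\begin{corollary}\label{cor:main}
Let $n\geq2$ and $u\geq3$ be coprime, with $n\neq3$. Then
$L_{-n+n/u}(\mathfrak{sl}_n)$ is classically free if and only if $n=2$.
\end{corollary}

This falls short of a complete answer in type $A$ in two families, $u=2$, and
$n=3$ with $u\geq5$. We make no claim about them. See \cite{LM} for a partial
result on $V_{3,2}$.

The proof uses neither characters nor a computer, so it also gives a proof by
hand of the counterexamples in \cite{AD2}. The arc space of a cone is stable
under the rescalings $X(t)\mapsto f(t)X(t)$. If $V$ is classically free, these
rescalings turn the first-order deformation of $\gr^FV$ supplied by $V$ into a
family of deformations. Comparing members of the family along explicit arcs
forces two residues to vanish. The first is nonzero when $\min(n,u)\geq4$. The
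second handles the more delicate denominator $u=3$, and its value comes from
the cohomology of the Grassmannian $\operatorname{Gr}(3,6)$.

Section~\ref{sec:arcs} constructs the arcs and two relations in $R_V$.
Section~\ref{sec:deformation} introduces the rescaled deformations, and
Section~\ref{sec:residues} derives the two obstructions from them.
Section~\ref{sec:proof} evaluates the obstructions and proves
Theorem~\ref{thm:main}.

\section{The $C_2$-algebra and a family of arcs}\label{sec:arcs}

Fix coprime $n,u\geq3$, and put $\g=\mathfrak{sl}_n$, $\kappa=n/u$ and
$V=V_{n,u}$. We regard $\xi\in\g$ as the function $X\mapsto\tr(\xi X)$, so that
$R_V=\C[\g]/I$ for a homogeneous ideal $I$. A dot denotes $d/dt$, and $[x^j]$
denotes the coefficient of $x^j$.

\subsection{The defining relations}
Let $\chi(x)=\det(x-X)$. For an integer $j$, we expand
$\chi^{j/n}=x^j+\cdots$ as a Laurent series in $x^{-1}$. Put $P=\chi^{u/n}$. We
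use the following result of \cite{AY,Ka}, in the form recorded in
\cite[proof of Lemma~4.3]{AD2}.

\begin{theorem}\label{thm:presentation}
The ideal $I$ is generated by the entries of $[x^{-1}]\,P(x)(x-X)^{-1}$. Over
$R_V$ the series $P$ is a polynomial. The closed points of $\Spec R_V$ are the
matrices with $X^u=0$.
\end{theorem}

For a polynomial $F$ we have $[x^{-1}]F(x)(x-X)^{-1}=F(X)$. Hence $P(X)=0$ over
$R_V$. The next lemma is a module-theoretic form of the passage to
complementary partitions in \cite{AD2}.

\begin{lemma}\label{lem:modules}
Let $\cO$ be the local ring of $\Spec R_V$ at a closed point of Jordan type
$\nu$. Suppose that one of the following holds:
\begin{enumerate}
\item $\nu$ has at least $c$ parts equal to $u$, and $j=n-cu$;
\item $\nu$ has at most $c$ parts, and $j=cu-n$.
\end{enumerate}
Then there is a $j\times j$ matrix $Z$ over $\cO$ with $P(Z)=0$ and
$\det(x-Z)=\chi^{j/n}$. In particular, $\chi^{j/n}$ is a polynomial over $\cO$.
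At the closed point, $Z$ has type $(\nu_{c+1},\nu_{c+2},\ldots)$ in case
\textup{(1)} and $(u-\nu_c,\ldots,u-\nu_1)$ in case \textup{(2)}.
\end{lemma}

\begin{proof}
The matrix $X$ makes $\cO^n$ a module over $\Lambda=\cO[x]/(P)$. Lifting
generators of the first $c$ Jordan blocks gives a map $\Lambda^c\to\cO^n$,
where a missing block has generator zero. At the closed point this map is
injective in case (1) and surjective in case (2). Its cokernel, respectively
its kernel, is therefore free of rank $j$ over $\cO$ and commutes with
reduction to the closed point. Let $Z$ be the action of $x$ on it. Its
characteristic polynomial is $\chi/P^c$, respectively $P^c/\chi$.
\end{proof}

Write $n=au+b$ with $0<b<u$, and define
\[
 \ell=\min(n,u),\qquad
 d=\begin{cases}u-n,&n<u,\\ \min(b,u-b),&n>u,\end{cases}
 \qquad
 g=-\frac ud\,[x^{-1}]\chi^{d/n}.
\]
Thus $g$ is a homogeneous invariant polynomial on $\g$. At any point $X$ where
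$C=\chi^{d/n}$ is a polynomial, differentiation gives
\begin{equation}\label{eq:gradient}
 g(X)=0,\qquad \kappa\,dg_X(Y)=\tr\bigl(C(X)Y\bigr),\qquad
 \tr C(X)=\frac nd\,[x^{-1}]C'(x)=0.
\end{equation}

\subsection{The arcs}

\begin{definition}\label{def:datum}
Let $m\in\{1,2\}$, $B=\C[w_0,\ldots,w_{m-1}]$ and
$w(t)=t^m+\sum_{i<m}w_it^i$. A \emph{datum of degree $m$} consists of a
commutative $B$-algebra $A$ that is free of finite rank, a monic polynomial
$\chi_0\in A[x]$ of degree $\ell$, and $U_\pm\in A[t]$ with
\[
 U_+(t)U_-(t)=\chi_0(w(t)).
\]
If $n>u$, we require $\chi_0=x^u$. If $n<u$, we require that $\chi_0-x^n$ have
degree at most $n-2$ and nilpotent coefficients, and that $\chi_0^{d/n}$ be a
polynomial.
\end{definition}

Given a datum, $U_\pm$ are units in $A[t,w^{-1}]$, where $w=w(t)$. Hence
\[
 e_0=U_+,\qquad e_i=x^{i-1}(x-w)\quad(1\leq i<\ell)
\]
is a basis of $A[t,w^{-1}][x]/(\chi_0)$. Writing $\chi_0=(x-w)Q+U_+U_-$, we find
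\begin{gather*}
 xe_0=we_0+U_+e_1,\qquad xe_i=e_{i+1}\quad(1\leq i\leq\ell-2),\\
 xe_{\ell-1}=(x^{\ell-1}-Q)(x-w)-U_-e_0.
\end{gather*}
So the matrix $X^\circ(t)$ of $x$ in this basis has entries in $A[t]$. Let $J_i$
be the nilpotent Jordan block of size $i$, and put
\[
 X(t)=\begin{cases}X^\circ(t),&n<u,\\
 X^\circ(t)\oplus J_u^{\oplus(a-1)}\oplus J_b,&n>u.\end{cases}
\]

\begin{lemma}\label{lem:arc}
The matrix $X(t)$ is an $A[t]$-point of $\Spec R_V$, at which $C=\chi^{d/n}$
belongs to $A[x]$. There is $Y(t)\in\g\otimes A[t,w^{-1}]$ with $\dot X=[X,Y]$
such that
\begin{equation}\label{eq:lambda}
 \lambda(t):=\kappa\,dg_{X(t)}(Y(t))\equiv C(w)\,\dot U_+/U_+
 \pmod{A[t]}.
\end{equation}
\end{lemma}

\begin{proof}
If $n>u$, then $\chi=x^n$, $C=x^d$ and $X^u=0$. If $n<u$, then $\chi=\chi_0$ and
$P=C\chi_0$. In both cases $\tr X=0$, $P$ is a polynomial, and $P(X)=0$.

Let $h$ be the matrix expressing the $e_i$ in the basis
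$1,x,\ldots,x^{\ell-1}$. Since $hX^\circ h^{-1}$ is constant,
$\dot X^\circ=[X^\circ,h^{-1}\dot h]$. Let $Y$ be the traceless part of
$h^{-1}\dot h\oplus0$. By \eqref{eq:gradient}, $\lambda$ is the trace of
$C(x)\dot hh^{-1}$. The operator $\dot hh^{-1}$ sends $e_i$ to $\dot e_i$, so
on polynomials $F$ of degree less than $\ell$ it is
\[
 F(x)\longmapsto F(w)\frac{\dot U_+}{U_+}-\dot w\,\frac{F(x)-F(w)}{x-w}.
\]
The second term is defined over $A[t]$. The first contributes
$\bar C(w)\dot U_+/U_+$ to the trace, where $\bar C$ is the remainder of $C$
modulo $\chi_0$. Finally, $U_+$ divides $C(w)-\bar C(w)$.
\end{proof}

\subsection{Two relations}
The function below is one of the usual determinantal equations of nilpotent
orbit closures; compare \cite{Ta}.

\begin{proposition}\label{prop:z}
There are a homogeneous $z\in\C[\g]$ and $N\geq1$ such that $z^Ng\in I$, and
$z(X(t))=w(t)$ for every datum.
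\end{proposition}

\begin{proof}
Deleting the row $e_1$ and the column $e_{\ell-1}$ from $x-X^\circ(t)$ leaves a
triangular matrix of determinant $\pm(x-w)$. Deleting a suitable row and column
from $x-J_i$ leaves determinant $\pm1$. We make these same deletions in the
generic matrix $x-X$.

Suppose that $d=u-b$, which includes the case $n<u$. Make the deletions in all
$a+1$ blocks, and let $z$ be the constant term of the resulting minor. Then
$z(X(t))=\pm w$. A closed point with $z\neq0$ has rank at least $n-a-1$, and
hence at most $a+1$ Jordan blocks.

Otherwise $n>u$ and $d=b$. Make the deletions only in the $a$ blocks of size
$u$, and let $z$ be the coefficient of $x^b$ in the resulting minor. On $X(t)$
the minor is $\pm(x-w)x^b$, so again $z(X(t))=\pm w$. At a closed point of type
$\nu$, the Smith normal form shows that every minor of $x-X$ of size $n-a$ is
divisible by $x^{\nu_{a+1}+\nu_{a+2}+\cdots}$. Since all parts are at most $u$,
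the condition $z\neq0$ forces $\nu_1=\cdots=\nu_a=u$.

In both cases Lemma~\ref{lem:modules} shows that $g$ vanishes in the local ring
of every closed point with $z\neq0$. Thus $g=0$ in $R_V[z^{-1}]$. It remains to
adjust the sign of $z$.
\end{proof}

\begin{proposition}\label{prop:cube}
Suppose that $u=3$ or $(n,u)=(3,4)$, so that $\ell=3$ and $d=1$. Let $\bar X$ be
a closed point whose Jordan blocks have sizes $3^{a-1},2,1,b$ in the first
case, and $2,1$ in the second. There is a homogeneous $y\in\C[\g]$ with
$y(\bar X)\neq0$ and $yg^3\in I$.
\end{proposition}

\begin{proof}
Work in the local ring $\cO$ at $\bar X$. The series $T=\chi^{3/n}$ is a
polynomial $x^3+px+q$, and $g$ is a scalar multiple of $p$. Moreover $T^{4/3}$
is a polynomial, and there is a matrix $Z$ over $\cO$, nonzero at the closed
point, that is annihilated by both $T$ and $T^{4/3}$. Indeed, for $(n,u)=(3,4)$
take $Z=X$. For $u=3$ apply Lemma~\ref{lem:modules}(1) with $c=a-1$ if $b=1$,
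and Lemma~\ref{lem:modules}(2) with $c=a+2$ if $b=2$. In either case $j=4$ and
$Z$ has type $(2,1,1)$.

The expansion
\[
 T^{4/3}=x^4+\tfrac43px^2+\tfrac43qx+\tfrac29p^2+\tfrac49pq\,x^{-1}
 +\bigl(\tfrac29q^2-\tfrac4{81}p^3\bigr)x^{-2}+\cdots
\]
gives $pq=0$ and $9q^2=2p^3$. Evaluating $T^{4/3}-xT$ at $Z$ gives
$pZ^2+qZ+\frac23p^2=0$, and multiplication by $q$ yields $q^2Z=0$. Some entry
of $Z$ is a unit, so $q^2=0$ and $p^3=0$ in $\cO$. The annihilator of $g^3$ in
$R_V$ is a homogeneous ideal, so it contains the required $y$.
\end{proof}

\section{The first-order deformation and its rescalings}\label{sec:deformation}

Let $\cP$ be the coordinate ring of $\g[[t]]$. For $y\in\C[\g]$, write
$y(t)=\sum_{j\geq0}y_jt^j\in\cP[[t]]$ for its value on the universal arc. The
space $F^pV$ is spanned by the vectors
$\xi^1_{(-1-j_1)}\cdots\xi^r_{(-1-j_r)}\vac$ with $j_i\geq0$ and
$\sum j_i\geq p$. For $v\in F^iV$ and $j\geq0$, the operator $v_{(-1-j)}$ maps
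$F^pV$ into $F^{p+i+j}V$ \cite{Li}. The algebra $M=\gr^FV$ is a quotient of
$\cP$, with $\xi_j$ acting as $\xi_{(-1-j)}$.

\subsection{Torsion}
Put $\Delta(s)=\prod_{i<j}(s_i-s_j)$. The following is a variant of a classical
observation of Levi \cite{Le}.

\begin{lemma}\label{lem:torsion}
Let $K$ be a $\cP$-module, and let $v\in K[[s_1,\ldots,s_r]]$ satisfy
$z(s_i)^Nv=0$ for all $i$. Then each coefficient of $v$ is killed by a power of
$z_{r-1}$.
\end{lemma}

\begin{proof}
The divided difference $\delta=\sum_iz(s_i)/\prod_{j\neq i}(s_i-s_j)$ is a
power series with constant term $z_{r-1}$. The product $\Delta(s)\delta$ lies
in the ideal generated by the $z(s_i)$, so $(\Delta(s)\delta)^{rN}v=0$. After
inverting $z_{r-1}$, the series $\delta$ is a unit. Multiplication by
$\Delta(s)$ is injective on power series with coefficients in any vector space.
\end{proof}

Let $\q\subset M$ be the ideal generated by the $g_j$, and let $\n\subset M$ be
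the ideal of all elements killed by a power of $z_0$. Applying
Lemma~\ref{lem:torsion} to $g(s_1)\cdots g(s_r)$ gives
\begin{equation}\label{eq:torsion}
 \q\subseteq\n,\qquad \q^r[z_{r-1}^{-1}]=0.
\end{equation}

\subsection{The correction forms}
There is a $\g$-invariant vector $S\in V$ of conformal weight $\deg g$, with
image $g$ in $R_V$, such that
\begin{equation}\label{eq:S}
 \xi_{(1)}S\ \text{ has image }\ \kappa\,dg(\xi)\ \text{ in }R_V
 \qquad(\xi\in\g).
\end{equation}
Indeed, the Feigin--Frenkel theorem \cite{FF} provides a vector with symbol $g$
that is killed by $\g[t]$ at level $-n$. Take the same PBW expression at level
$-n+\kappa$. The zero modes act as before. The action of $\xi_{(1)}$ on a
monomial changes by $\kappa$ times the sum of the terms obtained by replacing
one factor $\xi'_{(-1)}$ with $\tr(\xi\xi')$. This gives \eqref{eq:S}.

Suppose that $y$ is homogeneous and $yg^e\in I$, with $e\geq1$, and put
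$D=\deg(yg^e)$. Choose a homogeneous lift $\hat y$ of $y$ to a polynomial in the
operators $\xi_{(-1)}$. Then $\hat yS_{(-1)}^e\vac\in F^1V$. Its class modulo
$F^2V$ can be written as $\sum_i\alpha^i_0\xi^i_1$, with $\xi^i\in\g$ and
$\alpha^i\in\C[\g]$ homogeneous of degree $D-2$. We call
$\omega=\sum_i\alpha^i\,d\xi^i$ a \emph{correction form} of $yg^e$, and set
\[
 \omega(t)=\sum_i\alpha^i(t)\dot\xi^i(t)\in\cP[[t]],\qquad
 \omega^E=\sum_i\alpha^i\xi^i\in\C[\g].
\]

\begin{lemma}\label{lem:correction}
Let $\omega$ be a correction form of $z^Ng$. On the arc of any datum,
$\omega(t)$ takes the value $w^N\lambda$, and $\omega^E(t)$ takes the value
$w^N\phi$ for some $\phi\in A[t]$. In particular, $w^N\lambda\in A[t]$.
\end{lemma}

\begin{proof}
Put $y=z^N$ and apply $\xi_{(1)}$ to
$\hat yS\equiv\sum_i\hat\alpha^i\xi^i_{(-2)}\vac\pmod{F^2V}$. This operator
maps $F^2V$ into $F^1V$. Since zero modes kill $S$, the image of
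$[\xi_{(1)},\hat y]S$ in $R_V$ is a multiple of $g$. By \eqref{eq:S},
\[
 \kappa z^Ndg_X(\xi)\equiv\sum_i\alpha^i\,[\xi,\xi^i]=\omega_X([X,\xi])
 \pmod{I+(g)}.
\]
The ideal $I+(g)$ vanishes on $X(t)$, so substituting $\xi=Y(t)$ proves the
first assertion. The same argument with the Sugawara operator $L_1$ in place of
$\xi_{(1)}$ shows that $2\omega^E$ is congruent modulo $I+(g)$ to $z^N$ times
the image of $L_1S$. This proves the second.
\end{proof}

\subsection{The rescaled extensions}

\begin{proposition}\label{prop:extension}
Assume that $V$ is classically free. Let $f\in1+t\C[t]$, let $r\geq1$, and let
$\fa$ be $\n^r$ or $\q^r$. There are an exact sequence of $\cP$-modules
\[
 0\longrightarrow M/\fa\longrightarrow E_f(\fa)\longrightarrow\fa
 \longrightarrow0
\]
and a symmetric series
$\langle s_1,\ldots,s_r\rangle_f\in E_f(\fa)[[s_1,\ldots,s_r]]$ lifting
$g(s_1)\cdots g(s_r)$, with the following property. If $e\leq r$ and
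$yg^e\in I$ has correction form $\omega$, then
\begin{equation}\label{eq:extension}
 y(t)\,\langle t,\ldots,t,s_{e+1},\ldots,s_r\rangle_f
 =\bigl(f(t)\omega(t)-\dot f(t)\omega^E(t)\bigr)\,g(s_{e+1})\cdots g(s_r).
\end{equation}
Here the right-hand side has coefficients in the submodule $M/\fa$.
\end{proposition}

\begin{proof}
Let $\widetilde M=\bigoplus_{p\in\mathbb Z}F^pV/F^{p+2}V$, where $F^pV=V$ for
$p\leq0$. The inclusions $F^{p+1}V\subseteq F^pV$ give an exact sequence
\[
 0\longrightarrow M\xrightarrow{\ \iota\ }\widetilde M
 \xrightarrow{\ \rho\ }M\longrightarrow0.
\]
Let $\hat\xi_j$ and $\hat S_j$ be the operators of degree $j$ on $\widetilde M$
induced by $\xi_{(-1-j)}$ and $S_{(-1-j)}$. On both copies of $M$ they act as
$\xi_j$ and $g_j$. Consider the commutator formula
\[
 [v_{(-1-i)},v'_{(-1-j)}]
 =\sum_{l\geq0}\binom{-1-i}{l}(v_{(l)}v')_{(-2-i-j-l)}.
\]
The terms with $l\geq1$ raise the filtration by at least $i+j+2$, and so does
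the term with $l=0$ if $v_{(0)}v'\in F^1V$. Now $\xi_{(0)}S=0$, and
$S_{(0)}S\in F^1V$ by skew-symmetry. Hence the $\hat S_j$ commute with one
another and with the $\hat\xi_i$, while
$[\hat\xi_i,\hat\xi'_j]=\iota\circ[\xi,\xi']_{i+j+1}\circ\rho$.

It follows that the $\hat\xi_j$ commute on
$E_1(\fa):=\rho^{-1}(\fa)/\iota(\fa)$ and make it a $\cP$-module. Put
$\hat S(t)=\sum_j\hat S_jt^j$ and
$\langle s_1,\ldots,s_r\rangle_1=\hat S(s_1)\cdots\hat S(s_r)\vac$, with
$\vac\in F^0V/F^2V$. Let $\partial$ be the translation operator. Applying
$e^{t\partial}$ to the definition of $\omega$ gives
\[
 \hat y(t)\hat S(t)^e\vac=\iota(\omega(t)),
\]
where $\hat y(t)$ is obtained by replacing $\xi_{(-1)}$ with
$\sum_j\hat\xi_jt^j$. Applying $\hat S(s_{e+1})\cdots\hat S(s_r)$ proves
\eqref{eq:extension} for $f=1$.

For general $f$, let $\sigma$ be the automorphism $\xi(t)\mapsto f(t)\xi(t)$ of
$\cP$. Since $I$ is homogeneous, $\sigma$ acts on $J_\infty R_V$. By classical
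freeness it acts on $M$. It fixes $z_0$ and preserves $\n$ and $\q$. Let
$E_f(\fa)$ be the space $E_1(\fa)$ with $\cP$ acting through $\sigma$, with
inclusion $\iota\sigma$ and projection $\sigma^{-1}\rho$. Put
\[
 \langle s_1,\ldots,s_r\rangle_f
 =\bigl(f(s_1)\cdots f(s_r)\bigr)^{\deg g}\langle s_1,\ldots,s_r\rangle_1.
\]
Then \eqref{eq:extension} follows from the case $f=1$ and the identity
$f^D\sigma^{-1}(\omega(t))=f\omega(t)-\dot f\omega^E(t)$.
\end{proof}

\section{The residue obstructions}\label{sec:residues}

Throughout this section we assume that $V$ is classically free, and we fix a
datum of degree $m$. Its arc defines a homomorphism $\gamma:M\to A$, through
which we view $A$-modules as $\cP$-modules. Since $\gamma(z_0)=w_0$ is not a
zero divisor, $\gamma(\n)=0$. We put
\[
 H=A[w_0^{-1}]/A,\qquad W_i=w(s_i),\qquad\lambda_i=\lambda(s_i),
\]
and expand $w(s)^{-1}$ in $A[w_0^{-1}][[s]]$. A $B$-linear map $\tau:A\to B$ is
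extended to localizations and power series in the evident way.

\subsection{The two-point function}
Let $E$ be the submodule of $E_1(\n^2)$ generated by $\n/\n^2$ and the
coefficients of $\langle s_1,s_2\rangle_1$. By \eqref{eq:extension} and
Lemma~\ref{lem:torsion} with $r=1$, every element of $E$ is killed by a power
of $z_0$. Hence $E\cap(M/\n^2)=\n/\n^2$, and we have an exact sequence
\begin{equation}\label{eq:E}
 0\longrightarrow\n/\n^2\longrightarrow E\longrightarrow\q^2\longrightarrow0.
\end{equation}
The element $\gamma(z_1)$ is $1$ if $m=1$ and $w_1$ if $m=2$. The difference
$W_1-W_2$ is $s_1-s_2$ or $(s_1-s_2)(w_1+s_1+s_2)$, respectively. It is
therefore a unit in
\[
 \mathcal K=\C[\gamma(z_1)^{\pm1}][[s_1,s_2]][(s_1-s_2)^{-1}].
\]

\begin{lemma}\label{lem:twopoint}
There is a $\cP$-linear map $\theta:E\to H[z_1^{-1}]$ with
$\theta(\n/\n^2)\subseteq H$ such that, for every $B$-linear $\tau:A\to B$,
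\begin{equation}\label{eq:twopoint}
 [w_0^{-1}]\,\tau\theta\langle s_1,s_2\rangle_1
 \equiv(s_1-s_2)\Res_{W_1=0}\tau(\lambda_1\lambda_2)\,dw_0
\end{equation}
in $\mathcal K$, modulo $\C[\gamma(z_1),s_1,s_2]$.
\end{lemma}

\begin{proof}
Since $\n[z_0^{-1}]=0$, the map $\gamma:M/\n\to A$ extends to
$E_f(\n)\to A[w_0^{-1}]$. By \eqref{eq:extension} and
Lemma~\ref{lem:correction}, the extension sends $\langle t\rangle_f$ to
$f\lambda-\dot f\phi$. It thus induces a $\cP$-linear map $\n\to H$ with
$g(t)\mapsto f(t)\lambda(t)$. The difference of these maps for $f=1+t$ and
$f=1$ is a map
\[
 \theta:\n\longrightarrow H,\qquad g(t)\longmapsto t\lambda(t).
\]
It kills $\n^2$ because $\gamma(\n)=0$. By \eqref{eq:torsion} and \eqref{eq:E},
it extends uniquely to $E\to H[z_1^{-1}]$.

Put $\Theta=\theta\langle s_1,s_2\rangle_1$. Equation \eqref{eq:extension}
gives
\[
 W_2^N\Theta=(W_2^N\lambda_2)\,s_1\lambda_1,\qquad
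 W_1^N\Theta=(W_1^N\lambda_1)\,s_2\lambda_2.
\]
Choose $\beta_1,\beta_2\in\mathcal K[w_0]$ with $\beta_1W_1^N+\beta_2W_2^N=1$.
Then
\[
 \tau\Theta=(s_1\beta_2W_2^N+s_2\beta_1W_1^N)\,\tau(\lambda_1\lambda_2).
\]
As a rational function of $w_0$, the product
$\beta_2W_2^N\tau(\lambda_1\lambda_2)$ has its only finite pole at $W_1=0$, and
there it has the same polar part as $\tau(\lambda_1\lambda_2)$. Expansion in
$s_1$ is expansion at $w_0=\infty$, so the coefficient of $w_0^{-1}$ is the
residue at this pole. The other term is symmetric. The left-hand side of
\eqref{eq:twopoint} is therefore $s_1R_1+s_2R_2$, where $R_i$ is the residue of
$\tau(\lambda_1\lambda_2)\,dw_0$ at $W_i=0$. Finally, $R_1+R_2$ is minus the
residue at infinity. It is a polynomial, because the $W_i$ are monic in $w_0$.
\end{proof}

\begin{proposition}\label{prop:first}
Let $m=1$ and $A=A_0[w_0]$. Suppose that $\chi_0\in A_0[x]$ and
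$U_+=(w-x_1)(w-x_2)$, with $x_1,x_2\in A_0$ nilpotent. Then
\[
 C(x_1)C(x_2)(x_1-x_2)^2=0\quad\text{in }A_0.
\]
\end{proposition}

\begin{proof}
Let $\tau$ be induced by a linear form on $A_0$. By \eqref{eq:lambda},
$\lambda\equiv\sum_{i=1}^2C(x_i)/(w-x_i)$ modulo $A[t]$. Up to a polynomial,
the residue in \eqref{eq:twopoint} is
\[
 \tau\Biggl(\sum_{i,j=1}^2\frac{C(x_i)C(x_j)}{s_2-s_1+x_i-x_j}\Biggr).
\]
Its coefficient of $(s_2-s_1)^{-3}$ is
$2\tau\bigl(C(x_1)C(x_2)(x_1-x_2)^2\bigr)$. The left-hand side of
\eqref{eq:twopoint} is a power series, so this coefficient vanishes for every
$\tau$.
\end{proof}

\subsection{The three-point function}
Now let $m=2$, and fix a $B$-linear $\tau:A\to B$. Put $H'=H[w_1^{-1}]/H$, and
define
\[
 \varepsilon:H'\longrightarrow\C,\qquad
 \varepsilon(v)=-[w_0^{-1}w_1^{-1}]\,\tau(v).
\]
The map $\theta$ induces $\eta:\q^2\to H'$, which kills $\q^3$.

Over $\C(s_1,s_2,s_3)$, any two of $W_1,W_2,W_3$ are affine coordinates on the
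$(w_0,w_1)$-plane. For example,
\begin{equation}\label{eq:interpolation}
 W_3=(s_3-s_1)(s_3-s_2)+\frac{s_3-s_2}{s_1-s_2}W_1+\frac{s_3-s_1}{s_2-s_1}W_2.
\end{equation}
Let $\Phi$ be a rational function on this plane with poles only along
$W_1W_2W_3=0$. We write $\{\Phi\}_{ij}$ for the coefficient of
$W_i^{-1}W_j^{-1}$ in its Laurent expansion at $W_i=W_j=0$. Taking the
coefficient of $w_1^{-1}$ in \eqref{eq:twopoint}, with $\tau(\alpha\,\cdot)$ in
place of $\tau$, gives
\begin{equation}\label{eq:eta}
 \varepsilon\bigl(\alpha\,\eta(g(s_1)g(s_2))\bigr)
 =\{\tau(\alpha\lambda_1\lambda_2)\}_{12}\qquad(\alpha\in A).
\end{equation}
Indeed, for $i\geq1$ the residue of $W_1^{-i}W_2^{-j}dw_0$ at $W_1=0$ is
$\binom{-j}{i-1}(W_2-W_1)^{1-i-j}$. Its coefficient of $w_1^{-1}$ is
$(s_2-s_1)^{-1}$ if $i=j=1$, and zero otherwise. In particular, the right-hand
side of \eqref{eq:eta} is a power series.

\begin{proposition}\label{prop:second}
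Let $m=2$. Suppose that $yg^3\in I$, where $y$ is homogeneous and $\gamma(y_0)$
is a unit in $A/(w_0,w_1)$. Let $\mu\in\lambda+A[t]$, and put
$\Phi=\tau(\mu(s_1)\mu(s_2)\mu(s_3))$. Then
\[
 s_1^2\{\Phi\}_{23}+s_2^2\{\Phi\}_{31}+s_3^2\{\Phi\}_{12}
\]
is a power series in $s_1,s_2,s_3$ with zero constant term.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:torsion} in $E_f(\q^3)/(\q^2/\q^3)$. It shows that, after
inverting $z_2$, the coefficients of $\langle s_1,s_2,s_3\rangle_f$ lie in
$(\q^2/\q^3)[z_2^{-1}]$. This module does not depend on $f$, and $\eta$ extends
to it because $\gamma(z_2)=1$. Define
\[
 G=\eta\bigl(\langle s_1,s_2,s_3\rangle_{1+t^2}
 -\langle s_1,s_2,s_3\rangle_1\bigr)\in H'[[s_1,s_2,s_3]].
\]
Use \eqref{eq:extension} for the relation $yg^3$ at $t=0$. Its right-hand side
depends only on $f(0)$ and $\dot f(0)$, so $\gamma(y_0)G(0,0,0)=0$. Each element
of $H'$ is killed by a power of $(w_0,w_1)$, so $\gamma(y_0)$ acts injectively.
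Hence
\begin{equation}\label{eq:Gzero}
 G(0,0,0)=0.
\end{equation}

Next use \eqref{eq:extension} for the relation $z^Ng$. With
$\lambda^*=t^2\lambda-2t\phi$, Lemma~\ref{lem:correction} gives
\[
 W_3^NG=W_3^N\lambda^*(s_3)\,\eta(g(s_1)g(s_2)),
\]
and likewise for cyclic permutations. We claim that, for
$\alpha\in A[s_1,s_2,s_3]$,
\begin{equation}\label{eq:G}
 \varepsilon(\alpha G)
 =\sum_{\mathrm{cyclic}}\{\tau(\alpha\lambda_1\lambda_2\lambda^*(s_3))\}_{12}.
\end{equation}
If $W_3^N$ divides $\alpha$, there is no pole along $W_3=0$, so only the term
$\{\ \}_{12}$ survives, and the claim follows from \eqref{eq:eta}. Thus
\eqref{eq:G} holds on the ideal $(W_1^N,W_2^N,W_3^N)$. By
\eqref{eq:interpolation}, this ideal contains $\Delta(s)^{3N}$. Both sides are
$\C[s_1,s_2,s_3]$-linear in $\alpha$, and the claim follows.

Take $\alpha=1$. In $\{\ \}_{12}$ we may replace $\lambda_1\lambda_2$ with
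$\mu(s_1)\mu(s_2)$, since each discarded term lacks one of the two poles. Also
$\lambda^*-t^2\mu\in tA[t]$. By \eqref{eq:eta}, this difference contributes
$s_3$ times a power series. The proposition now follows from \eqref{eq:Gzero}.
\end{proof}

\section{Nonvanishing and the failure of classical freeness}\label{sec:proof}

\subsection{Two Artinian rings}
Let $\chi_0=\prod_{i=1}^\ell(x-x_i)$. If $n>u$, let $A_0$ be the quotient of
$\C[x_1,\ldots,x_u]$ by the symmetric polynomials without constant term, and
put $C=x^d$. If $n<u$, put
\[
 C=\chi_0^{d/n},\qquad c_j=[x^{-j}]C,\qquad
 A_0=\C[x_1,\ldots,x_n]\big/(x_1+\cdots+x_n,\,c_1,\ldots,c_{n-1}).
\]

\begin{lemma}\label{lem:artin}
The ring $A_0$ is finite dimensional, the $x_i$ are nilpotent, and
$C\in A_0[x]$. If $\ell\geq4$, then $C(x_1)C(x_2)(x_1-x_2)^2\neq0$ in $A_0$.
\end{lemma}

\begin{proof}
Let $n>u$. Only the last assertion needs proof. For $u\geq4$, coprimality gives
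$d<u/2$, and hence $d\leq u-3$. Multiplying $(x_1x_2)^d(x_1-x_2)^2$ by a
monomial, we obtain
\[
 \bigl(x_1^ux_2^{u-3}-2x_1^{u-1}x_2^{u-2}+x_1^{u-2}x_2^{u-1}\bigr)
 \prod_{i=3}^ux_i^{u-i}.
\]
Its antisymmetrization is $-3\Delta(x_1,\ldots,x_u)$. Antisymmetrization kills
the defining ideal in degree $\binom u2$, so the element is nonzero.

Let $n<u$. We have $n\chi_0C'=d\chi_0'C$. If $C_-$ is the part of $C$ of
negative degree, then $n\chi_0C_-'-d\chi_0'C_-$ is therefore a polynomial. Over
$A_0$, a leading term $c_jx^{-j}$ of $C_-$ would have $j\geq n$, and would give
this polynomial the term $-n(j+d)c_jx^{n-1-j}$. Thus $C_-=0$. At a complex point
of $\Spec A_0$, every root of $\chi_0$ then has multiplicity divisible by $n$,
as $\gcd(d,n)=1$. So the origin is the only point, and $A_0$ is an Artinian
complete intersection.

In $A_0$ we have
\[
 \frac{\partial c_j}{\partial x_i}
 =-\frac dn[x^{-j}]\frac{C(x)}{x-x_i}=-\frac dn\,x_i^{j-1}C(x_i),
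 \qquad
 \sum_i\frac{\partial c_j}{\partial x_i}=-[x^{-j}]C'=0.
\]
The Jacobian determinant of the defining equations is thus a nonzero scalar
multiple of $\Delta(x_1,\ldots,x_{n-1})\prod_{i<n}C(x_i)$. The Jacobian of an
Artinian complete intersection over $\C$ is nonzero in that ring \cite{SS}. For
$n\geq4$ it follows that
\[
 C(x_1)C(x_2)C(x_3)\,\Delta(x_1,x_2,x_3)\neq0.
\]
If $C(x_1)C(x_2)(x_1-x_2)^2$ vanished, the same would hold for every pair of
indices, by symmetry. This is incompatible with the identity
\[
 3(x_1-x_2)(x_2-x_3)(x_3-x_1)=(x_1-x_2)^3+(x_2-x_3)^3+(x_3-x_1)^3.\qedhere
\]
\end{proof}

\subsection{A Wronskian identity}
Let $U_+=\prod_{i\leq3}(t-r_i)$ and $U_-=\prod_{3<i\leq6}(t-r_i)$. Their
coefficients generate the ring
$\mathcal A=\C[r_1,\ldots,r_6]^{\mathfrak S_3\times\mathfrak S_3}$, which is
free of rank $20$ over $\mathcal B=\C[r_1,\ldots,r_6]^{\mathfrak S_6}$. The
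Gysin map of $\operatorname{Gr}(3,6)$ is the $\mathcal B$-linear map
\[
 \tau:\mathcal A\longrightarrow\mathcal B,\qquad
 \tau(\alpha)=\sum_{\pi\in\mathfrak S_6/(\mathfrak S_3\times\mathfrak S_3)}
 \pi\Biggl(\frac{\alpha}{\prod_{i\leq3<j}(r_i-r_j)}\Biggr).
\]

\begin{lemma}\label{lem:wronskian}
Put $\Omega=\frac12(\dot U_+U_--U_+\dot U_-)$. Then
\[
 \tau\bigl(\Omega(s_1)\Omega(s_2)\Omega(s_3)\bigr)=-\Delta(s_1,s_2,s_3)^2.
\]
\end{lemma}

\begin{proof}
In each $r_i$, every summand has numerator of degree at most three and
denominator of degree three. The left-hand side is a polynomial, so it is
independent of the $r_i$. As a polynomial in $s_1,s_2,s_3$, it is symmetric,
translation invariant and homogeneous of degree $15-9=6$. Such polynomials form
a two-dimensional space, in which those without a term $s_1^6$ are the
multiples of $\Delta^2$. Since $\deg\Omega\leq4$, the left-hand side equals
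$c\Delta^2$ for some $c\in\C$.

To find $c$, reduce modulo the elements of $\mathcal B$ without constant term.
Then $U_+U_-=t^6$, and
\[
 \Omega=t^6\bigl(\dot U_+/U_+-3/t\bigr)=\sum_{j\geq1}p_jt^{5-j},
 \qquad p_j=r_1^j+r_2^j+r_3^j.
\]
The coefficient of $s_1^4s_2^2$ gives $c=\tau(p_5p_3p_1)$. By the bialternant
formula, $\tau$ sends the Schur polynomial of shape $(3,3,3)$ in $r_1,r_2,r_3$
to $1$, and every other Schur polynomial of degree nine to $0$. Hence $c$ is the
value of the character of $\mathfrak S_9$ indexed by $(3,3,3)$ at cycle type
$(5,3,1)$. The Murnaghan--Nakayama rule \cite[I.7]{Ma} has a single term here,
$(3,3,3)\supset(2,2)\supset(1)$, with border strips of heights $2$, $1$ and $0$.
Thus $c=-1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $V$ is classically free.

Let first $\ell\geq4$. By Lemma~\ref{lem:artin},
\[
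 A=A_0[w_0],\qquad U_+=(w-x_1)(w-x_2),\qquad U_-=\prod_{i=3}^\ell(w-x_i)
\]
is a datum of degree one. Proposition~\ref{prop:first} then contradicts the
last assertion of that lemma.

In the remaining cases, $u=3$ or $(n,u)=(3,4)$. Map $\mathcal B$ to
$B=\C[w_0,w_1]$ by sending $\prod_i(t-r_i)$ to $w(t)^3$, and put
$A=\mathcal A\otimes_{\mathcal B}B$ and $\chi_0=x^3$. This is a datum of degree
two with $C=x$, and the Gysin map induces $\tau:A\to B$.

The ring $A/(w_0,w_1)$ is local. At its closed point $U_\pm=t^3$ and $w=t^2$,
so $X^\circ(0)$ has Jordan type $(2,1)$. Proposition~\ref{prop:cube} therefore
supplies the polynomial $y$ required in Proposition~\ref{prop:second}. Since
$U_+U_-=w^3$, equation \eqref{eq:lambda} allows us to take
\[
 \mu=\Omega/w^2=w\,\dot U_+/U_+-\tfrac32\dot w.
\]
By Lemma~\ref{lem:wronskian}, $\Phi=-\Delta^2/(W_1W_2W_3)^2$. Using
\eqref{eq:interpolation}, we obtain
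\[
 \{\Phi\}_{12}
 =-\Delta^2\,\frac{\partial^2W_3^{-2}}{\partial W_1\,\partial W_2}
 \bigg|_{W_1=W_2=0}
 =\frac6{(s_3-s_1)(s_3-s_2)}.
\]
Consequently
\[
 s_1^2\{\Phi\}_{23}+s_2^2\{\Phi\}_{31}+s_3^2\{\Phi\}_{12}
 =6\sum_{i=1}^3\frac{s_i^2}{\prod_{j\neq i}(s_i-s_j)}=6,
\]
which contradicts Proposition~\ref{prop:second}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $n=2$ classical freeness is \cite[Theorem~1.1]{AD1}. For $n\geq4$ it fails
by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEH} G.~E. Andrews, J.~van Ekeren and R.~Heluani,
\emph{The singular support of the Ising model}, arXiv:2005.10769.

\bibitem{Ar} T.~Arakawa,
\emph{A remark on the $C_2$-cofiniteness condition on vertex algebras},
Math. Z. \textbf{270} (2012), 559--575.

\bibitem{AD1} T.~Arakawa and X.~Dai,
\emph{Classical freeness of affine vertex algebras of $\mathfrak{sl}_2$ at
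boundary admissible levels}, arXiv:2609.33348.

\bibitem{AD2} T.~Arakawa and X.~Dai,
\emph{A counterexample to classical freeness at a boundary admissible level},
arXiv:2612.24660.

\bibitem{AY} T.~Arakawa and W.~Yan,
\emph{Polynomial twisted periods and affine vertex algebras}, arXiv:2611.20659.

\bibitem{EH} J.~van Ekeren and R.~Heluani,
\emph{Chiral homology of elliptic curves and the Zhu algebra},
Comm. Math. Phys. \textbf{386} (2021), 495--550.

\bibitem{FF} B.~Feigin and E.~Frenkel,
\emph{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii
algebras}, Internat. J. Modern Phys. A \textbf{7}, Suppl.~1A (1992), 197--215.

\bibitem{Ka} M.~J. Kang,
\emph{Critical schemes, jet syzygies, and twisted periods}, arXiv:2611.14631.

\bibitem{KLS} M.~J. Kang, C.~Lawrie and J.~Song,
\emph{One ring to rule them all: syzygy maximization for Argyres--Douglas},
preprint, as cited in \cite{AD2}.

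\bibitem{Le} H.~Levi,
\emph{On the structure of differential polynomials and on their theory of
ideals}, Trans. Amer. Math. Soc. \textbf{51} (1942), 532--568.

\bibitem{Li} Haisheng Li,
\emph{Abelianizing vertex algebras},
Comm. Math. Phys. \textbf{259} (2005), 391--411.

\bibitem{LM} Hao Li and A.~Milas,
\emph{Principal subspaces of affine vertex algebras at admissible levels},
arXiv:2611.29412.

\bibitem{Ma} I.~G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{SS} G.~Scheja and U.~Storch,
\emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten},
J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem{Ta} T.~Tanisaki,
\emph{Defining ideals of the closures of the conjugacy classes and
representations of the Weyl groups},
T\^ohoku Math. J. \textbf{34} (1982), 575--585.

\end{thebibliography}
\end{document}
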